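\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Kv}{K^{\mathrm{vir}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Chow}{\operatorname{Chow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title[Rational surfaces on Fano manifolds]{Rational surfaces on Fano manifolds with nef second Chern character}
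\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that on a Fano manifold of dimension at least two with nef second Chern character, every free rational curve, and hence every finite set of points, lies on a rational surface. This removes the auxiliary hypotheses from a theorem of de Jong--Starr. We also give a bound for the degree of the surface which is attained on projective space. The proof compares the canonical class of a space of stable maps with its virtual canonical class, and then applies the optimal bend-and-break theorem of Jovinelly--Lehmann--Riedl.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties and stacks in this paper are defined over $\Cc$. The \emph{degree} of a subvariety $Z$ of a Fano manifold $X$ is $\deg Z=(-K_X)^{\dim Z}\cdot Z$.

\subsection{From rational curves to rational surfaces}

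Positivity of the first Chern class produces rational curves. By Mori~\cite{Mor79}, a Fano manifold $X$ of dimension $n$ is covered by rational curves of degree at most $n+1$. By Campana~\cite{Cam92} and Koll\'ar--Miyaoka--Mori~\cite{KMM92}, every finite subset of $X$ lies on a single rational curve.

De Jong and Starr~\cite{dJS07} raised the analogous problem one dimension higher. Suppose that $X$ is Fano and that
\[
\ch_2(X)=\tfrac12\bigl(c_1(X)^2-2c_2(X)\bigr)
\]
is \emph{nef}, that is, nonnegative on every surface. Is $X$ covered by rational surfaces? A rational curve in a space of rational curves sweeps out a rational surface, so one would like to show that the components of $\Mb_{0,0}(X,\beta)$ parametrizing free curves are uniruled. De Jong and Starr proved this for a component whose general point lies on a complete curve disjoint from the boundary~\cite[Theorem~1.2]{dJS07}. They deduced that a general point of $X$ lies on a rational surface if the pseudoindex of $X$ is at least $3$ and certain spaces of rational curves satisfy an irreducibility condition.

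Araujo--Castravet~\cite{AC12} obtained a rational surface through a general point whenever some minimal family of rational curves through that point has positive dimension. Suzuki~\cite{Suz16} and Nagaoka~\cite{Nag18} extended their method to rational subvarieties of higher dimension, again under assumptions on a minimal family, and Starr~\cite{Sta18} gave a criterion in terms of Gromov--Witten invariants of indecomposable classes. All of these arguments use complete families of rational curves which do not break. In a given component there may be no such family. For example, the smooth curves of bidegree $(1,1)$ on $\Pp^1\times\Pp^1$ form an affine variety.

\subsection{Rational surfaces through free curves}

Our main result answers the question of de Jong--Starr with no additional hypothesis. It applies to free curves of every degree, and so it also gives a two-dimensional version of the theorem of Campana and Koll\'ar--Miyaoka--Mori.

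\begin{thm}[Main theorem]\label{thm:main}
Let $X$ be a Fano manifold of dimension $n\ge2$ such that $\ch_2(X)$ is nef.
\begin{enumerate}
\item Every irreducible component of $\Mb_{0,0}(X,\beta)$ whose general member is a free map $\Pp^1\to X$, birational onto its image, is uniruled.
\item Every free rational curve on $X$ is contained in a rational surface.
\item Every finite subset of $X$ is contained in a rational surface.
\item A general point of $X$ lies on a rational surface of degree at most $2n(n+1)^2/(n-1)$.
\end{enumerate}
\end{thm}

Rational surfaces are always understood to be irreducible. Theorem~\ref{thm:main} is the case $\lambda=0$ of a quantitative statement, in which $\ch_2(X)$ is only tested on surfaces through very general points and may even be slightly negative.

\begin{defn}\label{defn:P}
Let $\lambda\in\mathbb R$. A Fano manifold $X$ satisfies $(P_\lambda)$ if there is a countable union $\Xi\subset X$ of proper closed subsets such that
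\[
\ch_2(X)\cdot S\;\ge\;\lambda\deg S
\]
for every irreducible surface $S\not\subset\Xi$.
\end{defn}

For an integer $e\ge2$ we put
\begin{equation}\label{equ:theta}
\theta=\theta(\lambda,e)=
\begin{cases}
\lambda+\dfrac14&\text{if }e=2,\\[8pt]
\lambda+\dfrac{e-2}{2e^2}&\text{if }e\ge3.
\end{cases}
\end{equation}

\begin{thm}\label{thm:degree}
Let $X$ be a Fano manifold of dimension $n\ge2$ satisfying $(P_\lambda)$, and let $C\subset X$ be a free rational curve of degree $e$. Assume that $\theta>0$. Then the component of $\Mb_{0,0}(X,[C])$ containing the normalization of $C$ is uniruled, and $C$ is contained in a rational surface $S$ with
\[
\deg S\;\le\;\frac n\theta\quad\text{if }e=2,\qquad\qquad
\deg S\;\le\;\frac{e-1}{\theta}\quad\text{if }e\ge3.
\]
\end{thm}

If $\ch_2(X)$ is positive on all nonzero classes in the closed cone of effective $2$-cycles, then $(P_\lambda)$ holds for some $\lambda>0$. In this case the degree of $S$ grows at most linearly with $e$. Moreover, a fixed proportion of the moduli of $C$ is accounted for by rationally connected families.

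\begin{thm}\label{thm:mrc}
Let $X$ be a Fano manifold of dimension $n\ge2$ satisfying $(P_\lambda)$ with $0\le\lambda\le\frac14$, and let $x\in X$ be very general. Let $N^\circ$ be an irreducible component of the space of pointed maps $(\Pp^1,p)\to(X,x)$ of degree $e\ge3$ which are birational onto their images, so that $\dim N^\circ=e-2$. Then the general fiber of the maximal rationally connected fibration of a smooth projective model of $N^\circ$ has dimension greater than $\lambda e$.
\end{thm}

Rational connectedness of such spaces is part of rational simple connectedness, the condition used in~\cite{dJHS11} to find rational points over function fields of surfaces. We do not prove rational connectedness here. When $\ch_2(X)$ is only nef, spaces of free curves need not be rationally connected~\cite{dJS07}.

\begin{rem}[Optimality]\label{rem:optimality}
Both bounds in Theorem~\ref{thm:degree} are attained. For a line in $\Pp^n$ we have $\lambda=1/(2n+2)$ and $e=n+1$. The bound is $(n+1)^2$, which is the degree of a plane. For a line on a smooth quadric threefold we have $\lambda=1/18$ and $e=3$. The bound is $18$, which is the degree of a hyperplane section. For a ruling of $\Pp^1\times\Pp^1$ we have $\lambda=0$ and $e=2$, and the bound is $8$.

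For $e\ge3$ we prove Theorem~\ref{thm:degree} by showing that the space of curves through a very general point is uniruled, and for this the condition $\theta>0$ is sharp. Indeed, consider lines on a smooth hypersurface of degree $a\le n-1$ in $\Pp^{n+1}$. Then $\theta e^2=n+1-a(a+1)/2$. The lines through a general point form a smooth complete intersection of type $(1,2,\dots,a)$ in $\Pp^n$, whose canonical class is nef when $\theta\le0$.
\end{rem}

\subsection{Strategy of the proof}

Let $\Nn$ be the normalization of a component of the space of stable maps through a very general point $x$. We want to show that $K_{\Nn}$ is not pseudo-effective. We have no control over the singularities of $\Nn$ along the boundary, where it may meet components of excess dimension. In addition, most boundary divisors enter the Riemann--Roch formula for the canonical class with the wrong sign. The argument rests on three tools.
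\begin{enumerate}[(i)]
\item \emph{The virtual canonical class} $\Kv$ of de Jong--Starr~\cite{dJS17}. It is the determinant of the obstruction theory, and it is computed by Riemann--Roch. For minimal families the resulting formula also appears in~\cite{Dru06,AC12}.
\item \emph{The cotangent line class} $\psi$ at the point mapping to $x$. This class is nef and big on $\Nn$; see~\cite[Lemma~2.3]{PD26}. We include a short proof.
\item \emph{The optimal bend-and-break theorem} of Jovinelly--Lehmann--Riedl~\cite{JLR25}, which we apply to the moduli space rather than to $X$.
\end{enumerate}

The new points are the first two of the following three steps.

\smallskip\noindent\textit{Step 1: The singularities only help.}
We show that $\Kv-K_{\Nn}$ is effective. This uses only that the general member of $\Nn$ is unobstructed. The moduli space need not be a local complete intersection.

\smallskip\noindent\textit{Step 2: The class $\psi$ does not see the bad boundary.}
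In $-\Kv$, a node which cuts off a tree of degree $j$ from the marked point has coefficient $2-j/2$. The class $\psi$ depends only on the marked component and its special points. A dimension count then shows that $\psi^{\dim\Nn-1}$ has degree zero on every boundary divisor with $j\ge3$. It follows that $K_{\Nn}\cdot\psi^{\dim\Nn-1}<0$.

\smallskip\noindent\textit{Step 3: Bend-and-break and specialization.}
Bend-and-break covers $\Nn$ by rational curves of bounded degree. Specializing these curves in the Chow variety, we obtain a rational curve through the point $[C]$. It sweeps out the required surface.

\subsection{Outline of the paper}

In Section~\ref{sec:notation} we fix conventions and introduce the moduli spaces. In Section~\ref{sec:virtual} we compare the canonical and virtual canonical classes, and in Section~\ref{sec:test} we compute the latter on curves. Section~\ref{sec:psi} studies $\psi$ and proves the negativity of the canonical class. Theorem~\ref{thm:mrc} is proved in Section~\ref{sec:mrc}, and Theorems~\ref{thm:degree} and~\ref{thm:main} in Section~\ref{sec:proof}.

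\section{Notation and preliminaries}\label{sec:notation}

We follow~\cite{Kol96} for rational curves and Chow varieties, and~\cite{FP97} for stable maps.

\subsection{Conventions}

A nonconstant map $f\colon\Pp^1\to X$ is \emph{free} if $f^*T_X$ is globally generated. Such a map has degree at least $2$, because $f^*T_X$ contains $T_{\Pp^1}$. A rational curve $C\subset X$ is \emph{free} if its normalization is. The non-free rational curves lie in a countable union of proper closed subsets of $X$~\cite[Theorem~II.3.11]{Kol96}. We always enlarge the set $\Xi$ of Definition~\ref{defn:P} so that it contains them.

Let $\Nn$ be a normal integral proper Deligne--Mumford stack of dimension $d$, with trivial generic stabilizer and projective coarse space $N$. We regard Weil divisors on $\Nn$ as $\Qq$-Weil divisors on $N$, and line bundles on $\Nn$ as $\Qq$-Cartier classes on $N$. By the ramification formula, $K_{\Nn}-K_N$ is effective. If $\alpha$ is a product of $d-1$ nef $\Qq$-Cartier classes, then $B\cdot\alpha$ is defined for every $\Qq$-Weil divisor $B$, and it is nonnegative when $B$ is effective. For $d=1$ the empty product is $[N]$.

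\subsection{Bend-and-break}

We use the following form of the main theorem of~\cite{JLR25}.

\begin{thm}[{\cite[Theorem~1.1]{JLR25}}]\label{thm:jlr}
Let $Y$ be a smooth projective variety, $H$ a nef $\Qq$-divisor on $Y$, and $B\subset Y$ an irreducible curve with $K_Y\cdot B<0$. Then each point of $B$ lies on a rational curve $R\subset Y$ such that
\[
H\cdot R\;\le\;(\dim Y+1)\,\frac{H\cdot B}{-K_Y\cdot B}.
\]
\end{thm}

\subsection{The moduli spaces}

\begin{setup}\label{setup}
Let $X$ be a Fano manifold of dimension $n\ge2$ satisfying $(P_\lambda)$, and let $\beta$ be a curve class of degree $e$. The free maps $\Pp^1\to X$ of class $\beta$ which are birational onto their images form a smooth open substack of $\Mb_{0,0}(X,\beta)$. It has dimension $e+n-3$ and trivial stabilizers. Let $M^\circ$ be one of its connected components, and let $U^\circ\subset\Mb_{0,1}(X,\beta)$ be the universal curve over $M^\circ$. By freeness, the evaluation map $U^\circ\to X$ is smooth. We distinguish two cases.
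\begin{enumerate}[(A)]
\item If $e=2$, put $m=0$ and $N^\circ=M^\circ$. Then $d:=\dim N^\circ=n-1$.
\item If $e\ge3$, put $m=1$. Choose $x\notin\Xi$ in the image of $U^\circ$, and let $N^\circ$ be a connected component of the fiber of $U^\circ$ over $x$. Then $d:=\dim N^\circ=e-2$.
\end{enumerate}
In both cases $d\ge1$. Let $\Nn$ be the normalization of the closure of $N^\circ$ in $\Mb_{0,m}(X,\beta)$, and let $N$ be its coarse space.
\end{setup}

\begin{nota}\label{nota}
Fix $l>0$ such that $-lK_X$ is very ample, and embed $\Chow(X)$ by the corresponding Chow forms. Let $c\colon N\to\Chow(X)$ be the cycle map, and put
\[
\Lambda=l^{-2}c^*\Oo(1).
\]
A hyperplane section of $\Chow(X)$ is given by the cycles meeting a fixed linear space of codimension two. Hence the $\Lambda$-degree of a one-parameter family of curves is the degree of the surface it sweeps out, counted with multiplicity. The class $\Lambda$ is nef. It is also big, since $c$ is quasi-finite on $N^\circ$.

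In case (B), let $\psi$ be the class of the cotangent line at the marked point. A node of a pointed stable map divides its domain into two parts. The \emph{weight} of the node is the degree of the part not containing the marked point; it is positive by stability. Let $\delta_j$ be the effective Cartier divisor on $\Nn$ whose local equation is the product of the smoothing parameters of the nodes of weight $j$.
\end{nota}

\section{The canonical class and the virtual canonical class}\label{sec:virtual}

\subsection{Residue forms have no zeros}

The next lemma is a form of the classical comparison between Jacobian ideals and the different, cf.~\cite{LS81}. We give a direct proof. It is important that the equations $s_i$ may cut out further components of arbitrary dimension.

\begin{lem}\label{lem:residue}
Let $Y\subset\Aa^{d+b}$ be an integral closed subvariety of dimension $d$. Let $s_1,\dots,s_b$ be polynomials which vanish on $Y$ and have independent differentials at its general point. Let $\eta$ be the rational $d$-form on $Y$ defined by
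\[
\eta\wedge ds_1\wedge\dots\wedge ds_b=dy_1\wedge\dots\wedge dy_{d+b}.
\]
Then $\ord_E\eta\le0$ for every prime divisor $E$ on the normalization of $Y$.
\end{lem}

\begin{proof}
Choose linear coordinates $(u_1,\dots,u_d,v_1,\dots,v_b)$ such that $u\colon Y\to\Aa^d$ is finite. This map is generically \'etale, so $J=\det(\partial s_i/\partial v_j)$ is nonzero on $Y$. Up to a constant,
\[
\eta=\frac{du_1\wedge\dots\wedge du_d}{J}.
\]
The image of $E$ in $\Aa^d$ is a prime divisor. If $k$ is the ramification index of $u$ along $E$, then the numerator has order $k-1$. We must therefore show that $\ord_EJ\ge k-1$.

Take the completed strict henselizations of the local rings at $u(E)$ and at $E$. Since the characteristic is zero, the resulting extension has the form
\[
R=\kappa[[t^k]]\subset\kappa[[t]],
\]
with $\kappa$ algebraically closed. The functions $v_j$ give a vector $v(t)\in\kappa[[t]]^b$. They generate $\Cc(Y)$ over $\Cc(u)$, and $\Cc(Y)$ contains a uniformizer, so they generate $\kappa((t))$ over $\kappa((t^k))$. Hence
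\[
v(\zeta t)\ne v(t)\qquad\text{whenever }\zeta^k=1,\ \zeta\ne1.
\]

View $s=(s_1,\dots,s_b)$ as a vector of polynomials in variables $V=(V_1,\dots,V_b)$ with coefficients in $R$. Then $s(v(t))=0$. The substitution $t\mapsto\zeta t$ fixes $R$, so $s(v(\zeta t))=0$ as well. Write
\[
s(V)-s(V')=B(V,V')\,(V-V'),
\]
where $B$ is a $b\times b$ matrix over $R[V,V']$ with $B(V,V)=\partial s/\partial V$, and set
\[
Q(t,w)=\det B\bigl(v(t),v(w)\bigr)\in\kappa[[t,w]].
\]
For $\zeta\neq1$ as above, the matrix $B(v(t),v(\zeta t))$ kills the nonzero vector $v(t)-v(\zeta t)$. Thus $Q(t,\zeta t)=0$, and $Q$ is divisible by $\prod_{\zeta\ne1}(w-\zeta t)$. It follows that $J=Q(t,t)$ is divisible by $t^{k-1}$.
\end{proof}

\subsection{The comparison}

The stack $\Mb_{0,m}(X,\beta)$ carries a perfect obstruction theory $\mathbb E$~\cite{Beh97,BF97}. Let $\pi$ be the universal curve, $f$ the universal map, and $\sigma$ the marked section, with $\sigma=0$ if $m=0$. The complex $\mathbb E$ is an extension of $(R\pi_*f^*T_X)^\vee$ by the cotangent complex of the stack of prestable pointed curves. Therefore
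\begin{equation}\label{equ:det}
\det\mathbb E\;\simeq\;\det R\pi_*\bigl(\Omega_\pi\otimes\omega_\pi(\sigma)\bigr)\otimes\bigl(\det R\pi_*f^*T_X\bigr)^{-1}.
\end{equation}
We write $\Kv$ for the pullback of $\det\mathbb E$ to $\Nn$.

\begin{lem}\label{lem:comparison}
In Set-up~\ref{setup}, the class $\Kv-K_{\Nn}$ is represented by an effective divisor.
\end{lem}

\begin{proof}
Along $N^\circ$ the obstruction spaces vanish, so $\det\mathbb E$ is the canonical bundle of $\Mb_{0,m}(X,\beta)$ there. In case (B), the normal bundle of $N^\circ$ is the trivial bundle with fiber $T_{X,x}$. In both cases we obtain an isomorphism $\Kv|_{N^\circ}\simeq\omega_{N^\circ}$. It suffices to show that a local generator of $\Kv$, regarded as a rational $d$-form, has order at most $0$ along each prime divisor of $\Nn$. This can be checked \'etale locally.

Let $U$ be an affine \'etale chart of $\Mb_{0,m}(X,\beta)$, embedded in an affine space $\Aa$ with ideal $I$ and coordinates $y_i$. The morphism
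\[
\mathbb E|_U\longrightarrow\bigl[I/I^2\to\Omega_{\Aa}|_U\bigr]
\]
is an isomorphism on $h^0$. Since $U$ is affine, the natural map from $\Omega_{\Aa}|_U$ to the right hand side lifts to $\mathbb E|_U$. The cone of the lift is perfect of amplitude $[-1,0]$ and has $h^0=0$, so it is $F[1]$ for a vector bundle $F$. Thus
\[
\mathbb E|_U\simeq\bigl[F\to\Omega_{\Aa}|_U\bigr],
\]
and the differential factors through $I/I^2$. Near a given point we may choose a basis of $F$ whose image in $I/I^2$ is represented by polynomials $s_i\in I$. Their differentials are independent at unobstructed points. In case (B) we add $n$ more polynomials, which agree on $U$, up to units, with the pullbacks of local coordinates centered at $x$.

We now have $b=\dim\Aa-d$ polynomials. Let $Y\subset U$ be a component of the preimage of the closure of $N^\circ$. The polynomials vanish on $Y$ and have independent differentials at its general point. The generator of $\det\mathbb E$ given by $\bigwedge_i dy_i$ and by the basis of $F$ corresponds, up to a unit, to the form $\eta$ of Lemma~\ref{lem:residue}. The normalizations of the varieties $Y$ are \'etale charts of $\Nn$, so that lemma completes the proof.
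\end{proof}

\section{Degrees on test curves}\label{sec:test}

\begin{defn}
In Set-up~\ref{setup}, a \emph{test curve} is a morphism $\Gamma\to\Nn$ from a smooth connected projective curve, such that some point of $\Gamma$ maps to a point of $N^\circ$ representing a curve not contained in $\Xi$.
\end{defn}

\begin{lem}\label{lem:test}
Let $B$ be a real linear combination of Cartier classes on $N$ with $B\cdot\Gamma\ge0$ for all test curves $\Gamma$. Then $B\cdot A_1\cdots A_{d-1}\ge0$ for all nef classes $A_1,\dots,A_{d-1}$.
\end{lem}

\begin{proof}
By continuity and scaling we may assume that the $A_i$ are very ample. A very general complete intersection of members of the $|A_i|$ is an irreducible curve through a very general point of $N$. A finite cover of it lifts to $\Nn$, and this lift is a test curve.
\end{proof}

The formulas below are instances of the divisor relations of~\cite{Pan99,dJS17}. We derive them in the form that we need.

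\begin{lem}\label{lem:formulas}
Let $\Gamma$ be a test curve. In case \textup{(A)},
\begin{equation}\label{equ:A}
-\Kv\cdot\Gamma\;\ge\;\bigl(\lambda+\tfrac14\bigr)\,\Lambda\cdot\Gamma.
\end{equation}
In case \textup{(B)},
\begin{align}
\Lambda\cdot\Gamma&\;=\;\Bigl(e^2\psi-\sum_{j\ge1}j^2\delta_j\Bigr)\cdot\Gamma,\label{equ:Lambda}\\
-\Kv\cdot\Gamma&\;\ge\;\Bigl(\lambda\Lambda+\frac{e-2}{2}\,\psi+\sum_{j\ge1}\frac{4-j}{2}\,\delta_j\Bigr)\cdot\Gamma.\label{equ:B}
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal C\to\Gamma$ be the family of domain curves, and let $\Sigma\to\mathcal C$ be the minimal resolution. Write $\pi\colon\Sigma\to\Gamma$ and $f\colon\Sigma\to X$ for the induced maps. The fibers of $\pi$ are reduced trees of smooth rational curves. A node of a fiber of $\mathcal C$ with local equation $yz=t^k$ gives rise to $k$ nodes in the fiber of $\Sigma$, and in case (B) these have the same weight as the original node.

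Let $\delta$ be the total number of nodes in the fibers of $\Sigma$, let $\Phi$ be the class of a fiber, and put
\[
K=K_{\Sigma/\Gamma},\qquad L=-f^*K_X.
\]
The surface $\Sigma$ is obtained from a $\Pp^1$-bundle by $\delta$ blow-ups, so $K^2=-\delta$. Also $L^2=\Lambda\cdot\Gamma$. The image $f(\Sigma)$ is irreducible and is not contained in $\Xi$. Hence
\begin{equation}\label{equ:ch2}
\ch_2(f^*T_X)\;\ge\;\lambda L^2,
\end{equation}
where both sides vanish if $f(\Sigma)$ is a curve.

For a vector bundle $F$ on $\Sigma$, Riemann--Roch gives
\[
\deg\det R\pi_*F=\ch_2(F)-\tfrac12c_1(F)\cdot K.
\]
The singularities of $\mathcal C$ are Du Val. So $\omega_{\mathcal C/\Gamma}$ pulls back to $\Oo_\Sigma(K)$, and the derived pushforward of a vector bundle on $\mathcal C$ may be computed on $\Sigma$. The injection $\Omega_{\mathcal C/\Gamma}\to\omega_{\mathcal C/\Gamma}$ has cokernel of length $\delta$. The first factor in~\eqref{equ:det} therefore has degree
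\[
\tfrac12(2K+\sigma)\cdot(K+\sigma)-\delta\;=\;q-2\delta,
\]
where $q=K\cdot\sigma=-\sigma^2$. Note that $q=0$ in case (A) and $q=\psi\cdot\Gamma$ in case (B). Using~\eqref{equ:ch2} for the second factor, we obtain
\begin{equation}\label{equ:general}
-\Kv\cdot\Gamma\;\ge\;\lambda L^2-\tfrac12L\cdot K+2\delta-q.
\end{equation}

\emph{Case \textup{(A)}.}
Here $(L+K)\cdot\Phi=0$, so $(L+K)^2\le0$ by the Hodge index theorem. This says that $-\frac12L\cdot K\ge\frac14(L^2-\delta)$, and~\eqref{equ:A} follows from~\eqref{equ:general}.

\emph{Case \textup{(B)}.}
For a node $z$ of a fiber of $\Sigma$, let $Z_z$ be the reduced part of that fiber which $z$ separates from $\sigma$, and let $j_z=L\cdot Z_z$ be the weight of $z$. There are $\delta_j\cdot\Gamma$ nodes of weight $j$. The classes $\sigma$, $\Phi$ and $Z_z$ form a basis of $N^1(\Sigma)$, and
\[
Z_z^2=K\cdot Z_z=-1,\qquad Z_z\cdot Z_{z'}=Z_z\cdot\sigma=Z_z\cdot\Phi=0\quad(z\ne z').
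\]
Moreover $L\cdot\sigma=0$, because $f(\sigma)=x$. Pairing with this basis shows that
\[
K\equiv-2\sigma-q\Phi+\sum_zZ_z,\qquad L\equiv e\sigma+eq\Phi-\sum_zj_zZ_z.
\]
Consequently
\[
L^2=e^2q-\sum_zj_z^2,\qquad L\cdot K=-eq+\sum_zj_z.
\]
The first equality is~\eqref{equ:Lambda}. Substituting the second into~\eqref{equ:general} gives~\eqref{equ:B}.
\end{proof}

\section{The cotangent line class and negativity of the canonical class}\label{sec:psi}

Until Theorem~\ref{thm:negativity} we work in case (B) of Set-up~\ref{setup}.

\subsection{Cutting off the marked component}

\begin{nota}\label{nota:cut}
Let $E\subset N$ be an irreducible closed subvariety. Write the domain of its general stable map as
\[
C_0\cup T_1\cup\dots\cup T_r,
\]
where $C_0\simeq\Pp^1$ contains the marked point and the $T_i$ are the connected trees attached to $C_0$. We allow $r=0$. Let $\beta_0$ and $e_0$ be the class and degree of $C_0$, and let $e_i\ge1$ be the degree of $T_i$. Let
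\[
\mathcal K\subset\Mb_{0,r+1}(X,\beta_0)
\]
be the substack on which the first marked point maps to $x$.

The gluing morphisms between spaces of stable maps are finite. Hence there is a generically finite surjection $E'\to E$ from a smooth projective variety, over which the family can be cut along the $r$ nodes of $C_0$. The piece containing the marked point defines a morphism
\[
\gamma\colon E'\to\mathcal K.
\]
A general point of $E'$ is sent to a stable map with smooth domain. The pullback of $\psi$ to $E'$ is $\gamma^*\psi_1$, where $\psi_1$ is the cotangent line class at the first marked point.
\end{nota}

\begin{lem}[{cf.~\cite[Lemma~2.3]{PD26}}]\label{lem:nef-big}
The class $\psi$ is nef. Moreover $\psi^d>0$ and $\Lambda\cdot\psi^{d-1}>0$.
\end{lem}

\begin{proof}
Let $E\subset N$ be a curve, and use Notation~\ref{nota:cut}. If $\beta_0=0$, then $\mathcal K=\Mb_{0,r+1}$, on which $\psi_1$ is nef. Suppose that $\beta_0\ne0$. Let $\Sigma$ be the minimal resolution of the family over $E'$ defined by $\gamma$, let $\sigma$ be its first section, and let $L$ be the pullback of $-K_X$. Then $L^2\ge0$, $L\cdot\sigma=0$ and $L\not\equiv0$. By the Hodge index theorem $\sigma^2\le0$, that is, $\psi\cdot E\ge0$. Thus $\psi$ is nef.

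By~\eqref{equ:Lambda}, the class $e^2\psi-\Lambda$ is nonnegative on test curves. Applying Lemma~\ref{lem:test} repeatedly, we get
\[
0<\Lambda^d\le\Lambda^{d-1}\cdot(e^2\psi)\le\dots\le\Lambda\cdot(e^2\psi)^{d-1}\le(e^2\psi)^d.\qedhere
\]
\end{proof}

\subsection{The boundary divisors seen by \texorpdfstring{$\psi$}{psi}}

\begin{lem}\label{lem:boundary}
We have $\delta_j\cdot\psi^{d-1}=0$ for every $j\ge3$.
\end{lem}

\begin{proof}
Let $E\subset N$ be a prime divisor with $E\cdot\psi^{d-1}>0$. We show that every node of its general stable map has weight at most $2$. Use Notation~\ref{nota:cut}. Since $(\gamma^*\psi_1)^{d-1}>0$, the image of $\gamma$ has dimension
\[
\dim\gamma(E')=d-1=e-3.
\]

Suppose first that $C_0$ is contracted. Then $\mathcal K=\Mb_{0,r+1}$, so $e-3\le r-2$. Each $T_i$ has a non-contracted component. One such component that is closest to $C_0$ passes through $x$. It is free because $x\notin\Xi$, and so $e_i\ge2$. Thus $2(e-1)\le2r\le e$, which contradicts $e\ge3$.

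Hence $C_0$ is not contracted. Every map in $\mathcal K$ with smooth domain is free, so these maps form a smooth open substack of dimension $e_0-2+r$. Therefore $e-3\le e_0-2+r$. As $e=e_0+\sum_ie_i$, this reads
\[
\sum_{i=1}^r(e_i-1)\le1.
\]
So $e_i\le2$ for all $i$. Every node lies on some $T_i$ and has weight at most $e_i$.
\end{proof}

\subsection{Negativity of the canonical class}

\begin{thm}\label{thm:negativity}
In Set-up~\ref{setup}, put $\alpha=\Lambda^{d-1}$ in case \textup{(A)} and $\alpha=\psi^{d-1}$ in case \textup{(B)}. Let $\theta$ be as in~\eqref{equ:theta}.
\begin{enumerate}
\item We have $\Lambda\cdot\alpha>0$ and $-K_{\Nn}\cdot\alpha\ge\theta\,\Lambda\cdot\alpha$.
\item In case \textup{(B)}, if $\lambda\le\frac14$, then $-K_{\Nn}\cdot\alpha\ge\theta e^2\,\psi^d$.
\end{enumerate}
\end{thm}

\begin{proof}
The class $\alpha$ is a product of nef classes, so $-K_{\Nn}\cdot\alpha\ge-\Kv\cdot\alpha$ by Lemma~\ref{lem:comparison}. In case (A), assertion (1) now follows from~\eqref{equ:A}, Lemma~\ref{lem:test} and the bigness of $\Lambda$.

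In case (B), we have $\Lambda\cdot\alpha>0$ by Lemma~\ref{lem:nef-big}. Put $b_j=\delta_j\cdot\alpha\ge0$. Lemmas~\ref{lem:test}, \ref{lem:formulas} and~\ref{lem:boundary} give
\begin{align*}
\Lambda\cdot\alpha&=e^2\psi^d-b_1-4b_2,\\
-K_{\Nn}\cdot\alpha&\ge\lambda\,\Lambda\cdot\alpha+\frac{e-2}{2}\,\psi^d+\frac32b_1+b_2.
\end{align*}
The first line implies $\psi^d\ge e^{-2}\Lambda\cdot\alpha$, and then the second gives (1). Substituting the first line into the second, we find
\[
-K_{\Nn}\cdot\alpha\;\ge\;\theta e^2\psi^d+\bigl(\tfrac32-\lambda\bigr)b_1+(1-4\lambda)b_2,
\]
which gives (2).
\end{proof}

\section{Large rationally connected families}\label{sec:mrc}

We first bound the slopes of subsheaves of the tangent sheaf. In this section we freely remove closed subsets of codimension at least two from $\Nn$, since this does not change first Chern classes.

\begin{lem}\label{lem:slope}
In case \textup{(B)} of Set-up~\ref{setup}, every subsheaf $\Gg\subset T_{\Nn}$ of rank $r$ satisfies
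\[
c_1(\Gg)\cdot\psi^{d-1}\;\le\;r(e-1)\,\psi^d.
\]
\end{lem}

\begin{proof}
Let $\pi$, $f$ and $\sigma$ be the universal curve, map and section over the smooth locus of $\Nn$. Given a local vector field $\xi$ on $\Nn$, lift it locally to a vector field $\tilde\xi$ on the smooth locus of $\pi$. The expression
\[
w(\xi)=df(\tilde\xi)\wedge d_\pi f\;\in\;\textstyle\bigwedge^2f^*T_X\otimes\omega_\pi
\]
does not depend on the lift, because two lifts differ by a vertical vector field. Restricting $w(\xi)$ to the divisor $(e-1)\sigma$ defines an $\Oo_{\Nn}$-linear map
\[
T_{\Nn}\longrightarrow\mathcal J:=\pi_*\Bigl(\bigl(\textstyle\bigwedge^2f^*T_X\otimes\omega_\pi\bigr)\big|_{(e-1)\sigma}\Bigr).
\]

We claim that this map is injective. Otherwise its kernel contains a nowhere vanishing vector field $\xi$ on an open subset of $N^\circ$. On a fiber of $\pi$ over this subset, $f^*T_X$ is a sum of line bundles of nonnegative degrees adding up to $e$. Hence $\bigwedge^2f^*T_X\otimes\omega_\pi$ is a sum of line bundles of degree at most $e-2$. The section $w(\xi)$ vanishes to order $e-1$ at the marked point, so it vanishes identically. Thus $f$ has rank at most one over any analytic integral curve of $\xi$, and the image curve in $X$ is constant along that integral curve. This contradicts the quasi-finiteness of $c$ on $N^\circ$, and proves the claim.

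Filter $\mathcal J$ by the order of vanishing along $\sigma$. The graded pieces are
\[
\textstyle\bigwedge^2T_{X,x}\otimes_{\Cc}\Oo_{\Nn}(i\psi),\qquad 1\le i\le e-1.
\]
The induced filtration of $\Gg$ has graded pieces $\Gg_i$ contained in these, say of rank $r_i$. If $r_i>0$, then $\det\Gg_i$ has a nonzero map to $\Oo_{\Nn}(ir_i\psi)$, so $c_1(\Gg_i)\cdot\psi^{d-1}\le ir_i\psi^d$. Summing over $i$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mrc}]
Take $x\notin\Xi$. Then all maps in $N^\circ$ are free, and we are in case (B) of Set-up~\ref{setup}. Put $\alpha=\psi^{d-1}$. Let $\varphi\colon\widetilde N\to W$ be the maximal rationally connected fibration of a resolution of $N$. We choose the models so that $\varphi$ is a morphism and $W$ is smooth and projective. Let $r=d-\dim W$.

The variety $W$ is not uniruled~\cite{GHS03}, so $K_W$ is pseudo-effective~\cite{BDPP13}. Hence $\varphi^*K_W\cdot\alpha\ge0$. Outside codimension two, $\varphi$ defines a morphism on $\Nn$. Let $\Gg\subset T_{\Nn}$ be the kernel of $d\varphi$, which has rank $r$. The quotient $T_{\Nn}/\Gg$ is a subsheaf of $\varphi^*T_W$ of full rank, so $c_1(T_{\Nn}/\Gg)\cdot\alpha\le0$. Lemma~\ref{lem:slope} and Theorem~\ref{thm:negativity}(2) now give
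\[
r(e-1)\psi^d\;\ge\;c_1(\Gg)\cdot\alpha\;\ge\;-K_{\Nn}\cdot\alpha\;\ge\;\theta e^2\psi^d.
\]
Since $\psi^d>0$ and $\theta>\lambda\ge0$, we conclude that $r\ge\theta e^2/(e-1)>\lambda e$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Set-up~\ref{setup} to the component $M^\circ$ containing the normalization of $C$. Let $V\subset\Chow(X)$ be the closure of the image of $M^\circ$. It is birational to $M^\circ$, and it contains $[C]$. Put
\[
b=\frac{d+1}{\theta}.
\]
This is the bound claimed in the theorem, in both cases.

\emph{Bend-and-break on the moduli space.}
Let $\mu\colon\widetilde N\to N$ be a projective resolution which is an isomorphism over $N^\circ$. Let $A=\Lambda$ in case (A) and $A=\psi$ in case (B). By the projection formula and Theorem~\ref{thm:negativity}(1),
\[
-K_{\widetilde N}\cdot(\mu^*A)^{d-1}\;=\;-K_N\cdot\alpha\;\ge\;-K_{\Nn}\cdot\alpha\;\ge\;\theta\,\Lambda\cdot\alpha\;>\;0.
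\]
Fix an ample divisor $H$ on $\widetilde N$ and a small rational number $\varepsilon>0$. General complete intersection curves for a large multiple of $\mu^*A+\varepsilon H$ are $K_{\widetilde N}$-negative and cover a dense open subset of $\widetilde N$. By Theorem~\ref{thm:jlr}, a general point of $\widetilde N$ lies on a rational curve $R$ with $\mu^*\Lambda\cdot R\le b_\varepsilon$, where $\lim_{\varepsilon\to0}b_\varepsilon\le b$. The number $l^2\mu^*\Lambda\cdot R$ is an integer. So for sufficiently small $\varepsilon$ we have
\[
\mu^*\Lambda\cdot R\;\le\;b.
\]
As $R$ meets $N^\circ$, it is not contracted by $c\circ\mu$. Its image in $V$ is a rational curve of $\Oo(1)$-degree at most $l^2b$.

\emph{Specialization.}
Let $V'\subset V$ be the set of points lying on a rational curve in $V$ of $\Oo(1)$-degree at most $l^2b$. This set is closed, by properness of the spaces of stable maps to $V$. We have shown that it contains $c(N)$. In case (A), $c(N)=V$. In case (B), the point $x\notin\Xi$ and the component $N^\circ$ were arbitrary, and the corresponding varieties $N^\circ$ are Zariski dense in $U^\circ$. Thus $V'=V$ in both cases. In particular $M^\circ$ is uniruled, and there is a rational curve $R\subset V$ through $[C]$ of $\Oo(1)$-degree at most $l^2b$.

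\emph{The surface.}
Integral cycles form an open subset of the Chow variety, so the general cycle parametrized by $R$ is an integral curve. This curve is rational, because every cycle in $V$ is the image of a stable map of genus zero. Let $S\subset X$ be the closure of the union of these curves. It is an irreducible surface, and $\deg S\le b$ by the description of $\Oo(1)$ in Notation~\ref{nota}. The cycles supported on $S$ form a closed set, so $C\subset S$.

Finally, the normalization of the generic curve of the family is a smooth curve of genus zero over $\Cc(R)\simeq\Cc(t)$. By Tsen's theorem it is isomorphic to $\Pp^1_{\Cc(t)}$. Hence $S$ is unirational, and it is rational by Castelnuovo's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $X$ satisfies $(P_0)$, and $\theta(0,e)>0$ for all $e\ge2$. So (1) and (2) follow from Theorem~\ref{thm:degree}.

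A Fano manifold is rationally connected~\cite{Cam92,KMM92}. Hence every finite subset of $X$ lies on a free rational curve~\cite[Theorem~IV.3.9]{Kol96}, and (3) follows from (2).

A general point of $X$ lies on a free rational curve of degree $e\le n+1$~\cite{Mor79}, \cite[Theorem~II.3.11]{Kol96}. By Theorem~\ref{thm:degree}, this curve lies on a rational surface of degree at most $4n$ if $e=2$, and at most $2e^2(e-1)/(e-2)$ if $e\ge3$. The second expression increases with $e\ge3$, and its value at $e=n+1$ is $2n(n+1)^2/(n-1)>4n$. This proves (4).
\end{proof}

\end{document}
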